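\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand\dd{\mathrm{d}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\Uu{\mathcal{U}}
\newcommand\Aa{\mathcal{A}}
\newcommand\Ee{\mathcal{E}}
\newcommand\FF{\mathcal{F}}
\newcommand\Zb{\mathbf{Z}}
\newcommand\kr{\mathtt{k}}
\newcommand\qq{\mathsf{q}}
\newcommand\Ind{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{A uniform strong law of large numbers for growth-fragmentation with a maximal cell size}
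\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the growth-fragmentation process of Horton and Watson, cells grow exponentially up to a maximal mass, and divide and die at constant rates. Those authors proved a strong law of large numbers when the mass of a typical cell is exponentially recurrent. We prove a strong law assuming only that the population is supercritical. It describes the number of cells above a given mass, with vanishing relative error, uniformly over all masses for which the expected number is exponentially large. The limit is a random function of the scale of observation. We deduce the exact almost sure growth at fixed masses in the positive recurrent, null recurrent and transient regimes. In the transient regime with equal mitosis, a locally growing population oscillates for ever, and no deterministic normalisation yields a non-zero limit.
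\end{abstract}

\section{Introduction}
\label{s:intro}

A growth-fragmentation describes a population of cells, each of which gains mass gradually and from time to time shares it between its offspring; see \cite{Ber} for a general construction. A basic question is whether the random population follows its average in the long run, up to a random factor determined by the early generations.

This article concerns the model of Horton and Watson \cite{HW}. The mass of a cell grows exponentially at rate $a>0$ until it reaches a ceiling $c$, where it stays. A cell dies at rate $\kr\ge0$ and divides at rate $B>0$. Its two daughters receive fractions $V$ and $1-V$ of its mass, where $V\in(0,1)$ is drawn afresh from a fixed law at each division. Let $\rho$ be $B$ times the sum of the laws of $V$ and $1-V$.

We record a mass $ce^{-x}$ by its \emph{depth} $x\ge0$, and write $\Lambda$ for the image of $\rho$ under $v\mapsto-\log v$, which has total mass $2B$. Let $\Uu_t$ be the set of cells alive at time $t$, let $D_u(t)$ be the depth of the cell $u$, and put $\Zb(t)=\sum_{u\in\Uu_t}\delta_{D_u(t)}$. Under $\PP_x$, the process starts from one cell of depth $x$. Writing $\langle f,\mu\rangle=\int f\,\dd\mu$, the mean measures $\mu_t$ of $\Zb(t)$ solve the growth-fragmentation equation $\partial_t\langle f,\mu_t\rangle=\langle\Aa f,\mu_t\rangle$, where
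\[
 \Aa f(x)=-af'(x)\Ind_{\{x>0\}}+\int f(x+z)\,\Lambda(\dd z)-(B+\kr)f(x).
\]
The long-term behaviour is governed by the strictly convex \emph{cumulant}
\[
 \kappa(q)=aq+\int v^q\,\rho(\dd v)-(B+\kr),\qquad q\ge0 .
\]
Let $q_0$ be its minimiser on $[0,\infty)$, and set
\[
 \lambda_*=\kappa(0)=B-\kr,\qquad \lambda=\kappa(q_0),\qquad \sigma^2=\kappa''(q_0)\in(0,\infty].
\]
The model is called positive recurrent, null recurrent or transient as $\kappa'(0)=a+\int\log v\,\rho(\dd v)\in[-\infty,a)$ is positive, zero or negative. In the recurrent regimes, $q_0=0$ and $\lambda=\lambda_*$. In the transient regime, $q_0>0$, $\lambda<\lambda_*$ and $\sigma^2<\infty$.

The main theorem of \cite{HW} assumes that $B>\kr$, that $\kappa'(0)>0$ and that $\int v^{-r}\rho(\dd v)<\infty$ for some $r>0$. It states that, for bounded continuous $f$, the quantity $e^{-\lambda t}\langle f,\Zb(t)\rangle$ converges almost surely and in $L^1$ to an explicit multiple of $M_\infty=\lim e^{-\lambda_*t}\langle1,\Zb(t)\rangle$. In the transient regime with $\lambda>0$, the second theorem of \cite{HW} states that the limit is zero if $f(x)=O(e^{-q_0x})$.

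Strong laws with purely exponential normalisation are known for many branching processes \cite{AH,EHK}, and an $L^1$ law for other growth-fragmentations is given in \cite{BW}. A recent general theorem of Bansaye, Berah and Cloez \cite{BBC} allows the normalised mean to converge slowly, with errors $a_n$ in weighted total variation such that $\sum a_n/n<\infty$. Such results can apply to the present model only in the positive recurrent regime. Beyond that setting, Jonckheere and Saglietti \cite{JS} obtained $L^2$ laws for processes with local branching, and Louidor and Saglietti \cite{LS} proved a strong law for branching Brownian motion with absorption. All of these theorems concern a fixed test function. For spatially homogeneous systems, on the other hand, Biggins \cite{Big} showed that the number of particles at distance proportional to $t$ is described by a family of martingale limits; see \cite{BR,Dad} for fragmentations and growth-fragmentations.

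Our aim is a single law which covers fixed depths, depths proportional to $t$ and all other scales, with no condition on $a$ or $\rho$. It concerns
\[
 N_t(y)=\Zb(t)([0,y]),\qquad m_t(x,y)=\EE_x[N_t(y)],
\]
the number of cells of mass at least $ce^{-y}$ and its mean. The statement needs three pieces of notation.

First, for $v\ge0$, let $\qq(v)\in[0,q_0]$ be the minimiser of $q\mapsto\kappa(q)+qv$ on $[0,\infty)$. The minimum value is $\chi(\qq(v))$, where
\[
 \chi(q)=\kappa(q)-q\kappa'(q),\qquad \chi(0)=\lambda_* .
\]
The function $\chi$ is continuous and strictly decreasing, and $\chi(q_0)=\lambda$. We will see that $m_t(x,y)=\exp\{t\chi(\qq(y/t))+o(t)\}$, uniformly in $y$.

Second, we call the model \emph{arithmetic} if $\Lambda$ is carried by $d\ZZ$ for some $d>0$, and we then take $d$ maximal. Equal mitosis, $V=1/2$, is the main example. For $\theta\in\RR$, let $\ell_\theta$ be $d$ times the counting measure on $\theta+d\ZZ$. In the non-arithmetic case, we put $d=0$ and let $\ell_\theta$ be Lebesgue measure, so that $\theta$ plays no role.

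Third, for $0<q\le q_0$, let $q^*\ge q_0$ solve $\kappa(q^*)=\kappa(q)$, and define
\begin{gather*}
 w_q(z)=qq^*e^{-qz}\int_0^{z^+}e^{-(q^*-q)s}\,\dd s,\qquad z\in\RR,\\
 h_q(x)=\int_x^\infty w_q(z)\,\dd z,\qquad H_q(\theta,x)=\int_{[x,\infty)}w_q\,\dd\ell_\theta,\qquad x\ge0 .
\end{gather*}
Thus $w_q$ is the density of a sum of independent exponential variables with rates $q$ and $q^*$, and $h_{q_0}(x)=(1+q_0x)e^{-q_0x}$. Set $h_0=H_0=1$. The processes
\[
 M_t(q,\theta)=e^{-\kappa(q)t}\sum_{u\in\Uu_t}H_q(\theta-at,D_u(t)),\qquad
 M_t(q)=e^{-\kappa(q)t}\langle h_q,\Zb(t)\rangle
\]
are martingales. They coincide in the non-arithmetic case, and otherwise the second is the average of the first over $\theta\in[0,d]$.

\begin{theorem}\label{t:uniform}
Assume that $B>\kr$. Let $x\ge0$, and let $q_1\in[0,q_0]$ satisfy $\chi(q_1)>0$.
\begin{enumerate}
\item There is a random function $M$ such that $\sup_{q\le q_1,\,\theta}|M_t(q,\theta)-M(q,\theta)|\to0$, $\PP_x$-almost surely and in $L^1(\PP_x)$. Almost surely on survival, $\inf_{q\le q_1,\,\theta}M(q,\theta)>0$.
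\item Writing $q=\qq(y/t)$, we have
\[
 \sup_{y\ge0\,:\,q\le q_1}\left|\frac{N_t(y)}{m_t(x,y)}-\frac{M(q,at+y)}{H_q(at+y,x)}\right|\to0,
\]
$\PP_x$-almost surely and in $L^1(\PP_x)$.
\end{enumerate}
If $\lambda>0$, one may take $q_1=q_0$, and the supremum in (ii) is then over all $y\ge0$.
\end{theorem}

We write $M(q)$ for the limit of $M_t(q)$, so that $M(0)=M_\infty$. Whatever the sign of $\lambda$, the theorem covers all thresholds with $m_t(x,y)\ge e^{\epsilon t}$, for any $\epsilon>0$. In both recurrent regimes it takes the simple form
\[
 \sup_{y\ge0}\left|\frac{N_t(y)}{\EE_x[N_t(y)]}-M_\infty\right|\to0 .
\]

Our second result concerns fixed test functions. Let $b(t)=m_t(0,0)$ be the expected number of cells of mass exactly $c$, starting from one such cell. Let $W$ be the scale function, continuous and increasing on $[0,\infty)$, defined by
\[
 \int_0^\infty e^{-\beta y}W(y)\,\dd y=\frac1{\kappa(\beta)-\lambda},\qquad\beta>q_0,
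\]
and define a measure $\nu$ by $\nu([0,y])=aW(y)$. It has a unit atom at $0$, and is finite exactly when $\kappa'(0)>0$.

\begin{theorem}\label{t:fixed}
Assume that $\lambda>0$, and that the model is recurrent or non-arithmetic. Let $f\colon[0,\infty)\to\RR$ be continuous, with $|f|\le g$ for some continuous monotone $g$ such that $\langle g,\nu\rangle<\infty$. Then, for every $x\ge0$,
\[
 \frac{\langle f,\Zb(t)\rangle}{b(t)}\to\langle f,\nu\rangle M(q_0),
\]
$\PP_x$-almost surely and in $L^1(\PP_x)$. Moreover,
\begin{equation}\label{e:b}
 a e^{-\lambda t}b(t)\sim
 \begin{cases}
 \kappa'(0)&\text{if }\kappa'(0)>0,\\
 \sigma(2\pi t)^{-1/2}&\text{if }\kappa'(0)=0\text{ and }\sigma<\infty,\\
 q_0^{-2}(2\pi\sigma^2)^{-1/2}\,t^{-3/2}&\text{if }\kappa'(0)<0.
 \end{cases}
\end{equation}
\end{theorem}

The case where $\kappa'(0)>0$ and $g$ is constant is the main theorem of \cite{HW} without its moment assumption. The convergence also holds in the null recurrent regime with $\sigma=\infty$. For monotone $f\ge0$, the integrability condition is necessary: if $\langle f,\nu\rangle=\infty$, truncation shows that the ratio tends to infinity on survival.

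The last theorem shows that neither assumption on the model in Theorem~\ref{t:fixed} can be dropped. It also gives the exact rate in the second theorem of \cite{HW}.

\begin{theorem}\label{t:transient}
Assume that $B>\kr$ and $\kappa'(0)<0$, and let $x\ge0$.
\begin{enumerate}
\item If $\lambda>0$, then, $\PP_x$-almost surely and in $L^1(\PP_x)$,
\[
 t^{1/2}e^{-\lambda t}\sum_{u\in\Uu_t}e^{-q_0D_u(t)}\to\frac1{q_0}\sqrt{\frac2{\pi\sigma^2}}\,M(q_0).
\]
\item If $\lambda>0$ and $y\ge0$, then, in the same senses,
\[
 t^{3/2}e^{-\lambda t}N_t(y)-\frac{W(y)}{q_0^2\sqrt{2\pi\sigma^2}}\,M(q_0,at+y)\to0 .
\]
In the arithmetic case, there is no deterministic $\beta(t)>0$ such that $N_t(y)/\beta(t)$ converges in probability to a finite limit which is not almost surely zero.
\item If $\lambda\le0$, then almost surely on survival, $\min_{u\in\Uu_t}D_u(t)\to\infty$ and
\[
 \frac1t\min_{u\in\Uu_t}D_u(t)\to-\inf_{q>0}\frac{\kappa(q)}q .
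\]
\end{enumerate}
\end{theorem}

Part (i) confirms the belief expressed at the end of \cite{HW} that the exponent $\lambda$ is optimal. It resembles the theorem of A\"id\'ekon and Shi \cite{AS} for branching random walk in the boundary case, where, however, the convergence is not almost sure. Part (ii) applies to equal mitosis when $a$ is slightly smaller than $2B\log2$. Periodic behaviour of the mitosis equation without a ceiling is well known \cite{BDG}. Here the ceiling removes the oscillations in the recurrent regimes, but in the transient regime they persist, with a random waveform.

One range remains outside our results. When $\lambda\le0$, we do not describe thresholds with a subexponential expected count, which include the neighbourhood of the largest cell. There we obtain only the speed in part (iii).

The proof of Theorem~\ref{t:uniform} has two ingredients. The first is a ratio limit theorem for $m_t(x,y)$ which is uniform in $y$ and needs no moments. It is obtained by counting and deleting loops in the path of a L\'evy process. The idea of deriving ratio limits from the exponential concentration of a pattern count goes back to Chung and Erd\H{o}s \cite{CE}. The second is a decomposition into martingale increments, as in \cite{AH,BBC}. Monotonicity in the depth allows one maximal inequality to control these increments for all times and thresholds together.

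Sections~\ref{s:sg} and~\ref{s:gfp} collect the properties of the mean semigroup and of the process which we need. Section~\ref{s:asymp} contains the ratio limit theorem. Theorems~\ref{t:uniform} and~\ref{t:fixed} are proved in section~\ref{s:lln}, and Theorem~\ref{t:transient} in section~\ref{s:transient}. The letter $C$ denotes a finite constant which may change from line to line.

\section{The mean semigroup}
\label{s:sg}

In this section we express the mean through a L\'evy process and verify that the functions $H_q$ give rise to martingales.

Let $\eta$ be the L\'evy process started at $0$ with drift $a$ and with downward jumps of size $z$ at rate $\Lambda(\dd z)$. Its Laplace exponent is $\psi=\kappa-\lambda_*$, and $-2B\le\psi\le0$ on $[0,q_0]$. Write $\bar\eta$ and $\underline\eta$ for its running supremum and infimum. For $q\ge0$, let $\PP^{(q)}$ have density $e^{q\eta_t-\psi(q)t}$ on the path up to time $t$. Under $\PP^{(q)}$, the mean of $\eta_1$ is $\psi'(q)$ and the jump measure is $e^{-qz}\Lambda(\dd z)$, whose mass is
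\begin{equation}\label{e:mass}
 \int e^{-qz}\,\Lambda(\dd z)=2B+\psi(q)-aq .
\end{equation}

Under $\PP_x$, put $R_t=(x\vee\bar\eta_t)-\eta_t$. This reflected process has generator $\Aa-\lambda_*$, and the many-to-one formula \cite[\S4]{HW} reads
\begin{equation}\label{e:mto}
 \EE_x[\langle f,\Zb(t)\rangle]=e^{\lambda_*t}\,\EE_x[f(R_t)].
\end{equation}
Hence $m_t(x,y)=e^{\lambda_*t}G_t(x,y)$, where $G_t(x,y)=\PP_x(R_t\le y)$. We abbreviate $m_t(y)=m_t(0,y)$.

By time reversal, $(\bar\eta_t-\eta_t,\eta_t)$ has the law of $(-\underline\eta_t,\eta_t)$. This gives the classical duality between reflection and absorption,
\begin{equation}\label{e:dual}
 G_t(x,y)=\PP(\underline\eta_t\ge-y,\ y+\eta_t\ge x)=\pi_{t,y}([x,\infty)),
\end{equation}
where $\pi_{t,y}$ is the law of $y+\eta_t$ restricted to the event $\{\underline\eta_t\ge-y\}$. In particular, $G_t(x,y)$ is non-increasing in $x$. In the arithmetic case, $\pi_{t,y}$ is carried by $at+y+d\ZZ$. The Markov property gives
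\begin{equation}\label{e:ck}
 G_{s+t}(x,y)=\EE_x[G_t(R_s,y)]=\int G_s(x,z)\,\pi_{t,y}(\dd z).
\end{equation}
We also have
\begin{equation}\label{e:harnack}
 e^{-2Bs}G_t(0,y)\le G_{t+s}(0,y)\le G_t(0,y).
\end{equation}
The lower bound comes from the event of no jump before time $s$, and the upper bound from \eqref{e:dual}.

\begin{lemma}\label{l:H}
Let $q\in[0,q_0]$, $\theta\in\RR$ and $t,x,z\ge0$.
\begin{enumerate}
\item $\EE_x[H_q(\theta-at,R_t)]=e^{\psi(q)t}H_q(\theta,x)$.
\item $e^{-qx}h_q(z)\le h_q(z+x)\le h_q(z)$ and $e^{-qd}h_q(x)\le H_q(\theta,x)\le e^{qd}h_q(x)$.
\item $H_q(\theta,x)$ is continuous in $q\in[0,q_0]$, uniformly in $\theta$ and in bounded $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii) we may suppose that $q>0$.

(i) The function $w(z)=e^{-\beta z}$ solves
\begin{equation}\label{e:free}
 -aw'(z)+\int\bigl(w(z+v)-w(z)\bigr)\Lambda(\dd v)=\psi(\beta)w(z),\qquad z>0.
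\end{equation}
Therefore $w_q$ solves \eqref{e:free} with $\beta=q$. Indeed, for $q<q_0$ it is a combination of $e^{-qz}$ and $e^{-q^*z}$, and for $q=q_0$ we differentiate in $\beta$ and use $\psi'(q_0)=0$.

Let $x_s=(x-as)^+$ be the motion of $R$ between jumps. Since $w_q$ vanishes on $(-\infty,0]$,
\[
 H_q(\theta-as,x_s)=\int_{[x,\infty)}w_q(z-as)\,\ell_\theta(\dd z).
\]
This is locally Lipschitz in $s$, with derivative $-a\int_{[x_s,\infty)}w_q'\,\dd\ell_{\theta-as}$ almost everywhere. For $v\in\supp\Lambda$, translation invariance gives
\[
 H_q(\theta-as,x_s+v)=\int_{[x_s,\infty)}w_q(z+v)\,\ell_{\theta-as}(\dd z).
\]
Integrating \eqref{e:free} over $[x_s,\infty)$ against $\ell_{\theta-as}$ and applying Dynkin's formula shows that $e^{-\psi(q)t}H_q(\theta-at,R_t)$ is a martingale.

(ii) The function $e^{qz}w_q(z)$ is non-decreasing on $\RR$. This gives the first claim by integration. When $d>0$, it also gives
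\[
 e^{-qd}\int_{z-d}^zw_q\le d\,w_q(z)\le e^{qd}\int_z^{z+d}w_q ,
\]
which we sum over the lattice points $z\ge x$.

(iii) Continuity at $q=0$ follows from (ii), since $e^{-q(x+d)}\le H_q(\theta,x)\le e^{qd}$. Elsewhere it follows from the continuity of $q\mapsto q^*$ and the bound $w_q(z)\le qq^*z^+e^{-qz}$.
\end{proof}

By part (i), \eqref{e:mto} and the branching property, $M_t(q,\theta)$ is a martingale with mean $H_q(\theta,x)$ under $\PP_x$.

\section{The process of cell depths}
\label{s:gfp}

We now turn to the random population, whose natural filtration we denote by $(\FF_t)$. The total number of cells, $N_t=|\Uu_t|$, is a linear birth and death process. If $B>\kr$, its extinction probability is $\kr/B$.

The genealogy, lifetimes and fractions $V$ do not depend on the initial depth. Using the same ones for the initial depths $0$ and $x$ gives a coupling in which
\begin{equation}\label{e:coupling}
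 D^0_u(t)\le D^x_u(t)\le D^0_u(t)+x,\qquad u\in\Uu_t .
\end{equation}
Since $R_t\ge x-\eta_t$, formula \eqref{e:mto} also shows that, for each $q\ge0$,
\[
 S_t(q)=e^{-\kappa(q)t}\sum_{u\in\Uu_t}e^{-qD_u(t)}
\]
is a supermartingale with mean at most $1$. The case $q=q_0$ appears in \cite[\S6]{HW}.

The following maximal inequality controls the fluctuations created in one unit of time.

\begin{lemma}\label{l:max}
There is a constant $C$ such that, for the process started from any finite deterministic collection of cells,
\[
 \EE\left[\sup_{0\le s\le1,\ z\ge0}\frac{|N_s(z)-\EE[N_s(z)]|}{N_0(z+a)^{3/4}}\right]\le C,
\]
with the convention $0/0=0$.
\end{lemma}

\begin{proof}
Order the initial cells by increasing depth. Let $N^k_s(z)$ count only the descendants of the first $k$, and put $\Sigma_k=\sup_{s\le1,z}|N_s^k(z)-\EE[N_s^k(z)]|$. Depths decrease at speed at most $a$, so $N_s(z)=N_s^k(z)$ when $k=N_0(z+a)$. It is therefore enough to prove that
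\begin{equation}\label{e:sigma}
 \EE[\Sigma_k^{16}]\le Ck^{10},
\end{equation}
for then $\sum_k\EE[(\Sigma_k/k^{3/4})^{16}]\le C\sum_kk^{-2}$.

Call a division or a death an \emph{event}. The number of events in $[0,1]$ in the family of one cell has moments of all orders, and its law does not depend on the depth. Consider the first $k$ families. By the Marcinkiewicz--Zygmund inequality, their number of cells in a given set at a given time $s\le1$ differs from its mean by at most $C\sqrt k$ in $L^{16}$. The same holds for their number $J_j$ of events in $(j/k,(j+1)/k]$, where $0\le j<k$. Moreover, $\EE[J_j]\le C$.

At time $j/k$, the mean measure of these families has mass at most $Ck$. Choose points $0=z_0<\dots<z_l=\infty$, with $l\le Ck$, such that it gives mass at most $1$ to each $(z_i,z_{i+1})$. By monotonicity, $\sup_z|N^k_{j/k}(z)-\EE[N^k_{j/k}(z)]|$ is at most $1$ plus the largest deviation over the sets $[0,z_i]$ and $[0,z_i)$.

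Now let $s\in[j/k,(j+1)/k]$. For $r\le s$, the count $N^k_r(z+a(s-r))$ is constant between events and changes by at most one at each event. Hence
\[
 \bigl|N_s^k(z)-N^k_{j/k}(z+a(s-j/k))\bigr|\le J_j .
\]
Thus $\Sigma_k$ is at most a constant plus twice the maximum of $O(k^2)$ variables, each of $L^{16}$ norm $O(\sqrt k)$. This proves \eqref{e:sigma}.
\end{proof}

\section{Asymptotics of the mean}
\label{s:asymp}

The results of this section hold whatever the signs of $\lambda_*$ and $\lambda$. Note that $\qq$ is non-increasing, and continuous on $[0,\infty]$ if we set $\qq(\infty)=0$. It satisfies $v\ge-\kappa'(\qq(v))$, with equality if $\qq(v)>0$. We first identify the exponential rate of the mean.

\begin{lemma}\label{l:ld}
We have $m_t(y)\le e^{t\kappa(q)+qy}$ for all $q\ge0$. As $t\to\infty$, uniformly in $y\ge0$,
\[
 m_t(y)=\exp\{t\chi(\qq(y/t))+o(t)\}.
\]
\end{lemma}

\begin{proof}
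The inequality is Markov's inequality applied to \eqref{e:dual}. With $q=\qq(y/t)$, it gives the upper bound.

For the lower bound, it suffices to consider sequences $t_n\to\infty$ and $y_n$ with $\qq(y_n/t_n)\to q$. Fix $p>p'>q$. Under $\PP^{(p)}$, the process $\eta_s-\psi'(p')s$ has positive drift, finite jump rate and positive mean, so the event $F$ that it is never negative has positive probability. For large $n$ we have $y_n/t_n\ge-\psi'(p')$, and then $\underline\eta_{t_n}\ge-y_n$ on $F$. Changing measure and using the law of large numbers under $\PP^{(p)}$,
\[
 m_{t_n}(y_n)\ge\EE^{(p)}\bigl[e^{t_n\kappa(p)-p\eta_{t_n}};F\bigr]\ge e^{t_n\chi(p)+o(t_n)} .
\]
Now let $p\downarrow q$.
\end{proof}

\subsection{A uniform ratio limit theorem}

To go beyond the exponential scale, we compare paths of different durations.

\begin{lemma}\label{l:loop}
Let $A\subset(0,\infty)$ be a Borel set bounded away from $0$ and $\infty$. As $t\to\infty$, uniformly in $x,y\ge0$ and with $q=\qq(y/t)$,
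\[
 \int_Ae^{-2Bz/a}\Bigl(G_{t-z/a}(x,y)-e^{-\psi(q)z/a}G_t(x,y)\Bigr)\Lambda(\dd z)=o(G_t(0,y)).
\]
\end{lemma}

\begin{proof}
Say that a \emph{loop} ends at time $T$ if $\eta$ jumps down at $T$ by some $z\in A$, with $T\ge z/a$, and has no jump in $[T-z/a,T)$. During a loop, the path rises by $z$ and falls back to where it began. Deleting a loop therefore changes neither the final value nor the infimum of the path.

Let $\mathcal N$ be the number of loops in $[0,t]$, and let $F$ be the event in \eqref{e:dual}. By the Mecke formula for the Poisson process of jumps, and independence of increments, for large $t$,
\begin{equation}\label{e:mecke}
 \EE[\mathcal N;F]=\int_Ae^{-2Bz/a}\,(t-z/a)\,G_{t-z/a}(x,y)\,\Lambda(\dd z).
\end{equation}
The same formula under $\PP^{(q)}$, together with \eqref{e:mass}, gives
\[
 \EE^{(q)}[\mathcal N]=\alpha t+O(1),\qquad\alpha=\int_Ae^{-(2B+\psi(q))z/a}\,\Lambda(\dd z).
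\]

Choose $\delta>0$ with $A\subset[a\delta,a/\delta]$, and cut $[0,t]$ into blocks of length $1/\delta$. Distinct loops end at least $\delta$ apart. The number ending in a block is therefore bounded, and it depends only on the jumps in that block and the preceding one. Apply Hoeffding's inequality to the even and odd blocks separately. For each $\epsilon>0$, this gives $\gamma>0$ such that
\[
 \PP^{(q)}(|\mathcal N/t-\alpha|>\epsilon)\le Ce^{-\gamma t},
\]
uniformly in $q\in[0,q_0]$. Since $\mathcal N/t$ is bounded and $\eta_t\ge-y$ on $F$,
\[
 \EE\bigl[|\mathcal N/t-\alpha|;F\bigr]\le\epsilon G_t(0,y)+Ce^{t\psi(q)+qy-\gamma t}=(\epsilon+o(1))G_t(0,y),
\]
by Lemma~\ref{l:ld}. It remains to divide \eqref{e:mecke} by $t$, noting that $G_{t-z/a}(x,y)\le CG_t(0,y)$ for $z\in A$, by \eqref{e:harnack}.
\end{proof}

\begin{proposition}\label{p:ratio}
Fix $s\ge0$, and write $q=\qq(y/t)$ and $\theta=at+y$. As $t\to\infty$,
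\[
 \frac{m_{t-s}(x,y)}{m_t(y)}-e^{-\kappa(q)s}\,\frac{H_q(\theta-as,x)}{H_q(\theta,0)}\to0,
\]
uniformly in $y\ge0$ and in bounded $x$.
\end{proposition}

In view of \eqref{e:dual}, this is a Yaglom limit for $\eta$ which is uniform in the starting point. For a fixed starting point in the non-arithmetic transient case, the limit density $w_{q_0}$ is the one found by Kyprianou and Palmowski \cite{KP}.

\begin{proof}
Let $t_n\to\infty$ and $y_n/t_n\to v\in[0,\infty]$, and now put $q=\qq(v)$. In the arithmetic case, suppose also that $at_n+y_n\in d\ZZ$. For real $s\le t_n$, define
\[
 U_n(s,x)=e^{\psi(q)s}\,\frac{G_{t_n-s}(x,y_n)}{G_{t_n}(0,y_n)} .
\]
We will show that, along a subsequence,
\begin{equation}\label{e:goal}
 U_n(s,x)\to H_q(-as,x)/H_q(0,0)\quad\text{locally uniformly in }(s,x).
\end{equation}
By Lemma~\ref{l:H}(ii) and (iii), this suffices. Indeed, in the arithmetic case a general sequence of times can be written as $t_n-s_n$, with $t_n$ as above and $0\le s_n<d/a$. Its phase $\theta$ is $-as_n$ modulo $d$, and the ratio in the proposition is $e^{-\kappa(q)s}U_n(s+s_n,x)/U_n(s_n,0)$.

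\emph{Step 1: compactness.} By \eqref{e:harnack}, $U_n(s,x)\le e^{2B|s|}$. The function $U_n$ is non-increasing in $x$, and by \eqref{e:ck} it solves
\begin{equation}\label{e:harm}
 U(s,x)=e^{-\psi(q)r}\,\EE_x[U(s+r,R_r)],\qquad r\ge0,
\end{equation}
as long as $s+r\le t_n$. By Helly's theorem, along a subsequence $U_n(s,\cdot)$ converges pointwise for every integer $s$. By \eqref{e:harm} and bounded convergence, $U_n$ then converges at every point of $\RR\times[0,\infty)$. The limit $U$ solves \eqref{e:harm}, and $U(0,0)=1$.

\emph{Step 2: invariance in time.} Lemma~\ref{l:loop}, applied at time $t_n-s$, gives
\[
 \int_Ae^{-(2B+\psi(q))z/a}\bigl(U(s+z/a,x)-U(s,x)\bigr)\Lambda(\dd z)=0
\]
for every $A$ as in that lemma. So, for each $(s,x)$,
\begin{equation}\label{e:period}
 U(s+z/a,x)=U(s,x)\quad\text{for $\Lambda$-almost every }z.
\end{equation}
In the arithmetic case, the atoms of $\Lambda$ generate the group $d\ZZ$, so $U$ has period $d/a$ in $s$.

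In the non-arithmetic case, $U$ does not depend on $s$. To see this, restrict \eqref{e:harm} to the event of no jump and use monotonicity in $x$. This shows that $e^{-2Bs}U(s,x)$ is non-increasing in $s$, so $U(\cdot,x)$ has at most countably many discontinuities. For each $z\in\supp\Lambda$, the equality in \eqref{e:period} holds whenever $s+z/a$ is a continuity point. The right-continuous version of $U(\cdot,x)$ therefore has a dense group of periods, and is constant. By the monotonicity just noted, so is $U(\cdot,x)$ itself.

\emph{Step 3: the limit when $q=0$.} The function $U(\cdot,0)$ is periodic, and monotone by \eqref{e:harnack}, so it equals $1$. Hence $U\le1$ and $\EE_0[U(s,R_1)]=1$ for all $s$. Since $R_1$ is unbounded and $U(s,\cdot)$ is non-increasing, $U=1=H_0$.

\emph{Step 4: the limit when $q>0$.} Let $h(x)=U(0,x)$ in the non-arithmetic case, and $h(x)=\frac ad\int_0^{d/a}U(s,x)\,\dd s$ otherwise. Then $h$ is bounded and non-negative, and $\EE_x[h(R_r)]=e^{\psi(q)r}h(x)$. Lemma~\ref{l:unique} in the appendix gives $h=h(0)h_q$, which settles the non-arithmetic case.

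In the arithmetic case, \eqref{e:dual} shows that $U_n(s,\cdot)$ is constant on $(z-d,z]\cap[0,\infty)$ for each $z\in-as+d\ZZ$, and the same is true of $U(s,\cdot)$. Put $w(z)=U(-z/a,z)-U(-z/a,z+d)$ for $z\ge0$. By periodicity,
\[
 U(s,x)=U(s,\infty)+\sum_{z\in-as+d\ZZ,\ z\ge x}w(z),
 \qquad\text{so}\qquad
 h(x)=h(\infty)+\frac1d\int_x^\infty w .
\]
As $h=h(0)h_q$, we have $U(\cdot,\infty)=0$ and $w=d\,h(0)w_q$ almost everywhere. Hence $U(s,\cdot)=h(0)H_q(-as,\cdot)$ for almost every $s$. Both sides solve \eqref{e:harm}, so they agree for every $s$. The constant is fixed by $U(0,0)=1$.

\emph{Step 5: uniformity.} For fixed $s'$, the convergence of $U_n(s',\cdot)$ is locally uniform. In the non-arithmetic case, this is because the functions are monotone with a continuous limit. In the arithmetic case, they are step functions with the same steps. Now apply \eqref{e:harm} with $r=s'-s$. The laws of $R_r$ under $\PP_x$ are tight for bounded $r$ and $x$, and \eqref{e:goal} follows.
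\end{proof}

\begin{corollary}\label{c:time}
For each $\epsilon>0$, there is a constant $C$ such that, for all $y\ge0$ and $0\le s\le t$ with $t>0$,
\[
 m_{t-s}(y)\le Ce^{-(\kappa(\qq(y/t))-\epsilon)s}\,m_t(y).
\]
\end{corollary}

\begin{proof}
Let $r=d/a$ in the arithmetic case and $r=1$ otherwise. By Proposition~\ref{p:ratio}, there is $t_0$ such that, for all $t'\ge t_0$ and all $y$,
\[
 m_{t'-r}(y)\le e^{-(\kappa(\qq(y/t'))-\epsilon)r}\,m_{t'}(y).
\]
If $t'\le t$, then $\kappa(\qq(y/t'))\ge\kappa(\qq(y/t))$, because $\kappa$ decreases on $[0,q_0]$. Iterate, and use \eqref{e:harnack} for the remaining interval, whose length is at most $t_0+r$.
\end{proof}

\subsection{Fixed depths}

We now make the mean explicit when $y$ does not depend on $t$.

\begin{proposition}\label{p:fixed}
\leavevmode
\begin{enumerate}
\item We have $b(t)=e^{\lambda_*t}\EE[\eta_t^+]/(at)$. The first two cases of \eqref{e:b} hold, and if $q_0>0$, then
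\[
 b(t)\sim\frac{H_{q_0}(at,0)}{aq_0^2\sqrt{2\pi\sigma^2}}\,t^{-3/2}e^{\lambda t}.
\]
\item For each $y\ge0$, $\ m_t(y)\sim aW(y)\,b(t)\,H_{q_0}(at+y,0)/H_{q_0}(at,0)$.
\item There is a constant $C$ such that $m_t(y)\le CW(y)b(t)$ for all $t\ge1$ and $y\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The ballot theorem \cite{Tak} states that $\PP(\underline\eta_t\ge0\mid\eta_t)=\eta_t^+/(at)$, which gives the formula for $b$. The recurrent cases of \eqref{e:b} follow from the law of large numbers and the central limit theorem.

If $q_0>0$, then $\EE[\eta_t^+]=q_0^{-2}e^{\psi(q_0)t}\EE^{(q_0)}[w_{q_0}(\eta_t)]$, and $\eta_1$ has mean zero and variance $\sigma^2$ under $\PP^{(q_0)}$. The local limit theorem \cite{Sto}, in its lattice or non-lattice form, gives
\[
 \sqrt{2\pi\sigma^2t}\;\EE^{(q_0)}[w_{q_0}(\eta_t)]-\int w_{q_0}\,\dd\ell_{at}\to0 .
\]
(For non-integer $t$, condition on $\eta_t-\eta_{\lfloor t\rfloor}$.) The integral is $H_{q_0}(at,0)$.

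(ii) Let $T$ be the first time at which $\eta$ hits $y$, and $\tau$ the first time at which it is negative. The Markov property at $T$ gives
\begin{equation}\label{e:split}
 G_t(0,0)=\EE[G_{t-T}(0,y);T\le t,\,T<\tau]+\PP(T\wedge\tau>t).
\end{equation}
The scale function of $\eta$ under $\PP^{(q_0)}$ is $\tilde W(y)=e^{-q_0y}W(y)$. It satisfies $\tilde W(0)=1/a$ and $\PP^{(q_0)}(T<\tau)=\tilde W(0)/\tilde W(y)$; see \cite[\S8]{Kyp}. Therefore
\begin{equation}\label{e:exit}
 \EE[e^{-\psi(q_0)T};T<\tau]=\frac1{aW(y)} .
\end{equation}
Any jump-free period longer than $y/a$ forces $\eta$ out of $[0,y]$. So, for some $\gamma>0$,
\[
 \PP(T\wedge\tau>t)\le e^{\psi(q_0)t}\,\PP^{(q_0)}(T\wedge\tau>t)\le Ce^{(\psi(q_0)-2\gamma)t}.
\]
Divide \eqref{e:split} by $G_t(0,y)$. The last term tends to zero by Lemma~\ref{l:ld}. By Corollary~\ref{c:time}, the integrand in the other term is at most $Ce^{(\gamma-\psi(q_0))T}$, which is integrable on $\{T<\tau\}$. In the arithmetic case, $aT\in y+d\ZZ$. Proposition~\ref{p:ratio} and dominated convergence now give
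\[
 \frac{G_t(0,0)}{G_t(0,y)}-\EE[e^{-\psi(q_0)T};T<\tau]\,\frac{H_{q_0}(at,0)}{H_{q_0}(at+y,0)}\to0,
\]
and we conclude by \eqref{e:exit}.

(iii) By \eqref{e:split} and \eqref{e:harnack}, $G_t(0,0)\ge\PP(T<\tau)G_t(0,y)$. With \eqref{e:exit}, this proves the claim if $q_0=0$. If $q_0>0$, we use the following bound for centred random walks of finite variance \cite[Lemma~2.2]{AS}: for $n\ge1$ and $y,j\ge0$,
\[
 \PP^{(q_0)}\Bigl(\min_{1\le i\le n}\eta_i\ge-y,\ j\le y+\eta_n\le j+1\Bigr)\le C(1+y)(1+j)n^{-3/2}.
\]
Take $n=\lfloor t\rfloor$, change measure and sum over integers $j$. This yields
\[
 G_t(0,y)\le G_n(0,y)\le C(1+y)e^{q_0y}\,t^{-3/2}e^{\psi(q_0)t}.
\]
Finally, $1+y\le C\tilde W(y)$, because $\tilde W\ge1/a$ and $\tilde W(y)\sim2y/\sigma^2$ by Karamata's Tauberian theorem. Part (i) completes the proof.
\end{proof}

\section{Laws of large numbers}
\label{s:lln}

Throughout this section $B>\kr$, and $x$ and $q_1$ are as in Theorem~\ref{t:uniform}. Enlarging $q_1$, we may suppose that $q_1=q_0$ if $\lambda>0$, and that $q_1>0$ otherwise. Call $(t,y)$ \emph{admissible} if $\qq(y/t)\le q_1$.

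\subsection{Comparison with the conditional mean}

For $0\le s\le t$, let
\[
 L_s^{t,y}=\sum_{u\in\Uu_s}m_{t-s}(D_u(s),y).
\]
This is a version of $\EE_x[N_t(y)\mid\FF_s]$, and $L^{t,y}_t=N_t(y)$. The next result says that the population at time $n$ predicts all later admissible counts simultaneously.

\begin{proposition}\label{p:cond}
There are $\gamma>0$ and random variables $\Ee_1\ge\Ee_2\ge\dotsb$, with $\EE_x[\Ee_n]\le Ce^{-\gamma n}$, such that
\[
 |L_s^{t,y}-L_n^{t,y}|\le\Ee_n\,m_t(y)
\]
for all integers $n\ge1$, all $s\ge n$ and all admissible $(t,y)$ with $t\ge s$.
\end{proposition}

\begin{proof}
For $s\in[n,n+1]$, put $\Delta_{n,s}(z)=N_s(z)-L_n^{s,z}$, and define
\[
 \Gamma_n=\sup_{s\in[n,n+1],\ z\ge0}\frac{|\Delta_{n,s}(z)|}{N_n(z+a)^{3/4}},\qquad
 \Xi_n=1+\sup_{z\ge0}\frac{N_n(z+a)}{m_n(z)} .
\]
Lemma~\ref{l:max} gives $\EE_x[\Gamma_n\mid\FF_n]\le C$.

Given $\epsilon>0$, choose a finite set $P\subset[0,q_0]$ such that for every $q\in[0,q_0]$ there is $p\in P$ with $p\le q$ and $\kappa(p)\le\kappa(q)+\epsilon$. Taking $q=\qq(z/n)$ and using Lemma~\ref{l:ld},
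\[
 N_n(z+a)\le e^{n\kappa(p)+p(z+a)}S_n(p)\le e^{\epsilon n+o(n)}\,m_n(z)\sum_{p'\in P}S_n(p'),
\]
uniformly in $z$. As $\Xi_n$ is $\FF_n$-measurable and $\epsilon$ is arbitrary,
\begin{equation}\label{e:subexp}
 \EE_x[\Gamma_n\Xi_n]\le e^{o(n)} .
\end{equation}

Now let $(t,y)$ be admissible, let $n\le s\le(n+1)\wedge t$, and put $\varsigma=e^{\lambda_*(t-s)}\pi_{t-s,y}$. By \eqref{e:dual} and \eqref{e:ck},
\begin{equation}\label{e:mix}
 L_s^{t,y}-L_n^{t,y}=\int\Delta_{n,s}(z)\,\varsigma(\dd z),\qquad
 \int m_r(z)\,\varsigma(\dd z)=m_{t-s+r}(y)\quad(r\ge0).
\end{equation}
Since $N_n(z+a)$ is an integer, its $3/4$ power is at most both $\Xi_nm_n(z)$ and $\Xi_nm_n(z)^{3/4}$. Hence
\[
 |L_s^{t,y}-L_n^{t,y}|\le\Gamma_n\Xi_n\,I,\qquad I=\int\min\{m_n(z),m_n(z)^{3/4}\}\,\varsigma(\dd z).
\]
We claim that, for some $\gamma>0$ and uniformly in $n,s,t,y$,
\begin{equation}\label{e:I}
 I\le Ce^{-2\gamma n}m_t(y).
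\end{equation}
By \eqref{e:mix} and \eqref{e:harnack}, $\int m_n\,\dd\varsigma\le Cm_t(y)$. If $\lambda>0$, then $m_n(z)\ge e^{\lambda n+o(n)}$ for all $z$, and \eqref{e:I} follows.

Suppose that $\lambda\le0$. Choose $q_1<q_2<q_3<q_0$ with $\chi(q_3)>0$, and put $v_i=-\kappa'(q_i)$, so that $0<v_3<v_2$. For $z\ge v_3n$ we have $m_n(z)\ge e^{\chi(q_3)n+o(n)}$, so this part of $I$ is bounded as before. For $z<v_3n$, we compare with the earlier time $n'=nv_3/v_2$. Here $p=\qq(z/n')$ lies in $[q_2,q_0]$, so Lemma~\ref{l:ld} gives
\[
 m_n(z)\le e^{(n-n')\kappa(p)}e^{n'\kappa(p)+pz}\le e^{(n-n')\kappa(q_2)+o(n)}\,m_{n'}(z).
\]
By \eqref{e:mix}, Corollary~\ref{c:time} and admissibility,
\[
 \int m_{n'}\,\dd\varsigma=m_{t-s+n'}(y)\le Ce^{-(n-n')(\kappa(q_1)-\epsilon)}m_t(y).
\]
Take $\epsilon<\kappa(q_1)-\kappa(q_2)$. As $n-n'$ is a fixed positive multiple of $n$, this proves \eqref{e:I}.

Summing over unit intervals, the proposition holds with $\Ee_n=C\sum_{j\ge n}e^{-2\gamma j}\Gamma_j\Xi_j$, by \eqref{e:subexp}.
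\end{proof}

\subsection{Proof of Theorem~\ref{t:uniform}}

The variables $\Ee_n$ tend to zero almost surely and in $L^1$. For fixed $s$, there are finitely many cells at time $s$, so Proposition~\ref{p:ratio} gives
\begin{equation}\label{e:fixeds}
 \sup_{y\ge0}\left|\frac{L_s^{t,y}}{m_t(y)}-\frac{M_s(q,at+y)}{H_q(at+y,0)}\right|\to0\quad\text{as }t\to\infty,\qquad q=\qq(y/t).
\end{equation}
By \eqref{e:harnack} and Lemma~\ref{l:H}(ii), this supremum is at most $N_s$ times a constant depending on $s$. The convergence therefore also holds in $L^1$. (The suprema here and below are measurable, by right-continuity in $y$ and $\theta$ and continuity in $q$.)

\emph{Convergence of the martingales.} Given $q\le q_1$ and $\theta$, choose admissible $(t_j,y_j)$ with $t_j\to\infty$ and $\qq(y_j/t_j)\to q$. In the arithmetic case, increase $y_j$ by less than $d$ so that $at_j+y_j\in\theta+d\ZZ$. Passing to the limit in Proposition~\ref{p:cond} by means of \eqref{e:fixeds}, we obtain
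\[
 |M_s(q,\theta)-M_n(q,\theta)|\le\Ee_nH_q(\theta,0),\qquad s\ge n .
\]
This proves the uniform convergence in (i), and the same bound holds with $M$ in place of $M_s$. By Lemma~\ref{l:H}(iii), $M(q,\theta)$ is continuous in $q$, uniformly in $\theta$.

\emph{Convergence of the counts.} Combining this bound with Proposition~\ref{p:cond} at $s=t$, the quantity
\begin{equation}\label{e:main0}
 \sup_{y\,:\,q\le q_1}\left|\frac{N_t(y)}{m_t(y)}-\frac{M(q,at+y)}{H_q(at+y,0)}\right|
\end{equation}
is at most $2\Ee_n$ plus the supremum in \eqref{e:fixeds} with $s=n$. Letting $t\to\infty$ and then $n\to\infty$, it tends to zero almost surely and in $L^1$. By Proposition~\ref{p:ratio}, $m_t(x,y)/m_t(y)$ differs by $o(1)$, uniformly in $y$, from $H_q(at+y,x)/H_q(at+y,0)$, which is bounded away from zero. Since $\sup M$ is integrable, (ii) follows.

\emph{Positivity.} By Lemma~\ref{l:H}(ii), it suffices to treat $M(q)$. For a compact interval $J\subset[0,q_1]$, let $p_J=\PP_x(\inf_{q\in J}M(q)=0)$. In the coupling \eqref{e:coupling}, the same lemma gives $e^{-qx}M^0(q)\le M^x(q)\le M^0(q)$, so $p_J$ does not depend on $x$.

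We have $M(q)=e^{-\kappa(q)}\sum_{u\in\Uu_1}M^{(u)}(q)$, where the $M^{(u)}$ are the conditionally independent limits for the families of the cells alive at time $1$. Hence $p_J\le\EE[p_J^{N_1}]$. By strict convexity of the generating function, either $p_J=1$ or $p_J\le\kr/B$. In the second case, $\inf_JM>0$ almost surely on survival, because $M$ vanishes on extinction.

For each $q\le q_1$ we have $\EE_x[M(q)]=h_q(x)>0$. By continuity, $q$ has a neighbourhood $J$ in $[0,q_1]$ with $p_J<1$. Finitely many such neighbourhoods cover $[0,q_1]$, which completes the proof.\qed

\subsection{Proof of Theorem~\ref{t:fixed}}

To allow unbounded test functions, we need a separate estimate for very small cells. We split the population at its visits to the ceiling, in the manner of a general branching process counted with a characteristic \cite{Ner}, and then use Kolmogorov's truncation.

\begin{lemma}\label{l:small}
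Suppose that $\kappa'(0)>0$. Let $g\ge0$ be non-decreasing and $\nu$-integrable, and put $g_K=g\Ind_{(K,\infty)}$. Then, as $K\to\infty$,
\[
 \sup_{t}e^{-\lambda t}\EE_x[\langle g_K,\Zb(t)\rangle]\to0
 \qquad\text{and}\qquad
 \limsup_{t\to\infty}e^{-\lambda t}\langle g_K,\Zb(t)\rangle\to0\quad\PP_x\text{-a.s.}
\]
\end{lemma}

\begin{proof}
By \eqref{e:harnack} and Proposition~\ref{p:fixed}, the law of $R_t$ under $\PP_0$ increases stochastically to $\nu/\langle1,\nu\rangle$, which is the stationary law of $R$. Write $\Lambda g(z)=\int g(z+v)\Lambda(\dd v)$. Stationarity and the inequality $R_1\ge R_0-\eta_1$ give
\[
 \langle g,\nu\rangle\ge\PP(-\eta_1\ge z)\,\langle g(\cdot+z),\nu\rangle,\qquad
 \langle g(\cdot+a),\nu\rangle\ge e^{-2B}\langle\Lambda g,\nu\rangle,
\]
where the second bound uses the event of exactly one jump. So all shifts of $g$ are $\nu$-integrable, and so is $\Lambda g$. By \eqref{e:coupling}, we may replace $g$ by $g(\cdot+x)$ and take $x=0$. The first claim then follows from stochastic domination.

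Each division of a cell at depth $0$ starts a \emph{cluster}. This consists of the two daughters and their descendants, each line being stopped when it returns to depth $0$. Every cell except the initial one is born in exactly one cluster. Let $T_1\le T_2\le\dotsb$ be the starting times, some of which may be infinite. As lifetimes are exponential, we may construct the process from an i.i.d.\ sequence of clusters and independent clocks for the cells at depth $0$. The $i$th cluster is then independent of $T_1,\dots,T_i$ and the earlier clusters jointly.

For a cell $u$ in the $i$th cluster, let $s_u$ be its birth time measured from $T_i$, and $z_u$ its depth at birth. For $j\in\ZZ$, put
\[
 \xi_i(j)=e^{-\lambda j}\sum_{u\,:\,s_u\le j}g_K(z_u),\qquad
 \|\xi_i\|=\sum_j\xi_i(j)\le C\sum_ue^{-\lambda s_u}g_K(z_u).
\]
Let $\zeta$ be the hitting time of $0$ by $R$. By the many-to-one formula for lines stopped at depth $0$, the last sum has mean
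\[
 \frac1B\left(\Lambda g_K(0)+\int\Lambda(\dd v)\,\EE_v\int_0^{\zeta}\Lambda g_K(R_s)\,\dd s\right)=\frac1B\langle\Lambda g_K,\nu\rangle .
\]
Here we used that the mean occupation measure of a regeneration cycle is proportional to the stationary law \cite[\S VI.1]{Asm}, and that $\nu(\{0\})=1$. Thus $\EE\|\xi_1\|$ is finite, and tends to zero as $K\to\infty$.

Put $\omega_i=e^{-\lambda\lfloor T_i\rfloor}$, and omit below all terms with $T_i=\infty$. The depth of a cell never increases during its life, so
\begin{equation}\label{e:cluster}
 e^{-\lambda n}\sup_{t\le n}\langle g_K,\Zb(t)\rangle\le\sum_i\omega_i\,\xi_i(n-\lfloor T_i\rfloor).
\end{equation}
The number of divisions by time $n$ differs from $B\int_0^nN_s\,\dd s$ by a martingale of variance $O(e^{\lambda n})$, so it is almost surely $O(e^{\lambda n})$. Hence there is a finite random variable $Q$, not depending on $K$, such that $i\omega_i\le Q$ for all $i$ and $\sum_{i:\lfloor T_i\rfloor=k}\omega_i\le Q$ for all $k$.

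Let $\xi_i'=\xi_i\Ind_{\{\|\xi_i\|\le i\}}$ and $\bar\xi_i(j)=\EE[\xi'_i(j)]$. By the Borel--Cantelli lemma, $\xi_i'=\xi_i$ for all but finitely many $i$, and each exceptional term in \eqref{e:cluster} tends to zero as $n\to\infty$. For an integer $l$, put
\[
 X_n=\sum_i\omega_i\Ind_{\{i\omega_i\le l\}}\,(\xi_i'-\bar\xi_i)(n-\lfloor T_i\rfloor).
\]
The summands are martingale differences in $i$, so
\[
 \sum_n\EE[X_n^2]\le l^2\sum_ii^{-2}\,\EE\bigl[\|\xi_1\|^2;\|\xi_1\|\le i\bigr]\le Cl^2\,\EE\|\xi_1\|<\infty .
\]
Thus $X_n\to0$ almost surely. Also, $\sum_i\omega_i\bar\xi_i(n-\lfloor T_i\rfloor)\le Q\,\EE\|\xi_1\|$. On $\{Q\le l\}$, the upper limit of \eqref{e:cluster} is therefore at most $Q\,\EE\|\xi_1\|$. Let $l\to\infty$, and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
Assume at first only that $\lambda>0$. By the convergence of \eqref{e:main0}, Proposition~\ref{p:fixed}(ii) and continuity in $q$, almost surely, for every $y$,
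\begin{equation}\label{e:local}
 \frac{N_t(y)}{b(t)}-aW(y)\,\frac{M(q_0,at+y)}{H_{q_0}(at,0)}\to0 .
\end{equation}
Proposition~\ref{p:cond} gives $N_t(y)\le(\Ee_1+CN_1)m_t(y)$ for $t\ge1$. By Proposition~\ref{p:fixed}(iii), there is therefore an integrable random variable $Y$ with
\begin{equation}\label{e:dom}
 N_t(y)/b(t)\le Y\nu([0,y]),\qquad t\ge1,\ y\ge0 .
\end{equation}
In particular, \eqref{e:local} also holds in $L^1$.

If the model is recurrent or non-arithmetic, \eqref{e:local} reads $N_t(y)/b(t)\to\nu([0,y])M(q_0)$. Together with \eqref{e:dom}, this proves the convergence for continuous $f$ of compact support. For general $f$, it remains to show that
\[
 \langle g\Ind_{(K,\infty)},\Zb(t)\rangle/b(t)
\]
is negligible, almost surely and in mean, as $t\to\infty$ and then $K\to\infty$.

If $g$ decreases to zero, then $g\wedge g(K)$ is a mixture of indicators $\Ind_{[0,y]}$. By \eqref{e:dom}, the quantity above is at most $Y\langle g\wedge g(K),\nu\rangle$, which tends to zero by dominated convergence. Otherwise, the integrability of $g$ forces $\nu$ to be finite, so $\kappa'(0)>0$. We may then suppose that $g$ is non-decreasing, replacing it by a constant if necessary, and apply Lemma~\ref{l:small}.

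Finally, \eqref{e:b} is contained in Proposition~\ref{p:fixed}(i), since $H_{q_0}(\theta,0)=1$ in the non-arithmetic case.
\end{proof}

\section{Growth, oscillation and decay in the transient regime}
\label{s:transient}

In this section $q_0>0$. Put $f_0(z)=e^{-q_0z}$ and $F_t(x)=\EE_x[\langle f_0,\Zb(t)\rangle]$. The function $f_0$ is not $\nu$-integrable, so its mean needs a separate calculation.

\begin{lemma}\label{l:F}
For each $x\ge0$, as $t\to\infty$,
\[
 F_t(x)\sim\frac{h_{q_0}(x)}{q_0}\sqrt{\frac2{\pi\sigma^2t}}\;e^{\lambda t}.
\]
\end{lemma}

\begin{proof}
By \eqref{e:mto}, $e^{-\lambda t}F_t(x)=\EE^{(q_0)}[e^{-q_0(x\vee\bar\eta_t)}]$, which is non-increasing in $t$. Under $\PP^{(q_0)}$, the supremum of $\eta$ at an independent exponential time of rate $p$ is exponential with rate $\Phi(p)$, the positive root of $\psi(q_0+\Phi)-\psi(q_0)=p$; see \cite[\S8]{Kyp}. As $p\downarrow0$, we have $\Phi(p)\sim\sqrt{2p/\sigma^2}$, and so
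\[
 \int_0^\infty e^{-(p+\lambda)t}F_t(x)\,\dd t
 =\frac{\Phi(p)}p\int_0^\infty e^{-\Phi(p)z-q_0(x\vee z)}\,\dd z
 \sim\sqrt{\frac2{\sigma^2p}}\;\frac{h_{q_0}(x)}{q_0}.
\]
Karamata's Tauberian theorem for monotone functions gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transient}]
(i) Since $\lambda>0$, every pair $(t,y)$ is admissible. Integrating Proposition~\ref{p:cond}, with $s=t$, against $q_0e^{-q_0y}\dd y$ gives
\[
 \Bigl|\langle f_0,\Zb(t)\rangle-\sum_{u\in\Uu_n}F_{t-n}(D_u(n))\Bigr|\le\Ee_nF_t(0).
\]
By Lemma~\ref{l:F}, $F_{t-n}(z)/F_t(0)\to e^{-\lambda n}h_{q_0}(z)$, and for fixed $n$ these ratios are bounded. Letting $t\to\infty$ and then $n\to\infty$ shows that $\langle f_0,\Zb(t)\rangle/F_t(0)\to M(q_0)$, almost surely and in $L^1$. Lemma~\ref{l:F} with $x=0$ supplies the constant.

(ii) The limit follows from \eqref{e:local} and Proposition~\ref{p:fixed}(i). Suppose that the model is arithmetic, and that $N_t(y)/\beta(t)$ has a finite limit $X$ in probability with $\PP_x(X>0)>0$. Restricting to times with $at+y\in\theta+d\ZZ$, we see that $X$ is a positive deterministic multiple of $M(q_0,\theta)$, for each $\theta$. Hence $M(q_0,0)=\alpha M(q_0,d/2)$ almost surely for some constant $\alpha$. Taking conditional expectations,
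\[
 M_s(q_0,0)=\alpha M_s(q_0,d/2)\quad\text{almost surely, for each }s.
\]
For $s\ge x/a$, with positive probability the population at time $s$ consists of a single cell at depth $0$. By periodicity, it follows that
\[
 H_{q_0}(\theta,0)=\alpha H_{q_0}(\theta+d/2,0)\quad\text{for all }\theta .
\]
But $H_{q_0}(\theta,0)=d\sum_{k\in\ZZ}w_{q_0}(\theta+kd)$, where $w_{q_0}(z)=q_0^2z^+e^{-q_0z}$. This is differentiable at $\theta=d/2$ and not at $\theta=0$, a contradiction.

(iii) By Lemma~\ref{l:F}, the non-negative supermartingale $S_t(q_0)$ has mean tending to zero, so it tends to zero almost surely. As $\lambda\le0$, we have $\sum_ue^{-q_0D_u(t)}\le S_t(q_0)$, and thus $\min_uD_u(t)\to\infty$.

Let $\bar q\in(0,q_0]$ be the zero of $\chi$, so that $\kappa'(\bar q)=\kappa(\bar q)/\bar q=\inf_{q>0}\kappa(q)/q$. The supermartingale $S(\bar q)$ is almost surely bounded, which gives
\[
 \liminf_{t\to\infty}\frac1t\min_uD_u(t)\ge-\kappa(\bar q)/\bar q .
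\]
For $0<q<\bar q$, Theorem~\ref{t:uniform} shows that, almost surely on survival, $N_t(-\kappa'(q)t)>0$ for all large $t$. Letting $q\uparrow\bar q$ gives the matching upper bound.
\end{proof}

\appendix

\section{Uniqueness of bounded eigenfunctions}

The following lemma was used in the proof of Proposition~\ref{p:ratio}. It rests on a theorem of Lau and Rao \cite{LR}, which we recall. Let $\mu$ be a $\sigma$-finite measure on $(0,\infty)$. Suppose that $k\ge0$ is locally integrable, not almost everywhere zero, and satisfies $k(x)=\int k(x+z)\mu(\dd z)$ for $x\ge0$. Then $k(x)=p(x)e^{\gamma x}$ almost everywhere, where $\int e^{\gamma z}\mu(\dd z)=1$ and every point of $\supp\mu$ is a period of $p$.

\begin{lemma}\label{l:unique}
Let $0<q\le q_0$, and let $h\ge0$ be bounded and measurable, with $\EE_x[h(R_t)]=e^{\psi(q)t}h(x)$ for all $x,t\ge0$. Then $h=h(0)h_q$.
\end{lemma}

\begin{proof}
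Put $r=2B+\psi(q)$, which is positive by \eqref{e:mass}, and $\Lambda h(x)=\int h(x+v)\Lambda(\dd v)$. Conditioning on the first jump,
\[
 h(x)=e^{-rt}h((x-at)^+)+\int_0^te^{-rs}\Lambda h((x-as)^+)\,\dd s .
\]
Taking $t=x/a$ gives $h(x)=e^{-rx/a}h(0)+\frac1a\int_0^xe^{-r(x-z)/a}\Lambda h(z)\,\dd z$. So $h$ is continuous, hence so is $\Lambda h$, and $h$ is continuously differentiable with $ah'=\Lambda h-rh$. Taking $x=0$ gives $\Lambda h(0)=rh(0)$, that is, $h'(0)=0$.

Let $g(x)=e^{q^*x}h(x)$. For $x>x'\ge0$, the process $R$ started from $x$ hits $x'$ at the first time $T$ at which $\eta$ hits $x-x'$. As $\psi'(q^*)\ge0$, this time is finite under $\PP^{(q^*)}$. Optional stopping of the non-negative martingale $e^{-\psi(q)t}h(R_t)$, and the identity $\psi(q)=\psi(q^*)$, give
\[
 h(x)\ge\EE[e^{-\psi(q^*)T};T<\infty]\,h(x')=e^{-q^*(x-x')}h(x').
\]
Hence $g'\ge0$.

Let $\Lambda^*(\dd v)=e^{-q^*v}\Lambda(\dd v)$. By \eqref{e:mass} and Tonelli's theorem, the equation for $h$ becomes
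\[
 ag'(x)=\int\bigl(g(x+v)-g(x)\bigr)\Lambda^*(\dd v)=\int_0^\infty g'(x+z)\,\Lambda^*((z,\infty))\,\dd z .
\]
The support of this kernel contains an interval, and $g'$ is continuous. By the theorem of Lau and Rao, $g'(x)=g'(0)e^{\gamma x}$, where $\gamma$ solves $\int_0^\infty e^{\gamma z}\Lambda^*((z,\infty))\,\dd z=a$. The unique solution is $\gamma=q^*-q$, by \eqref{e:mass} if $q<q_0$ and because $\psi'(q_0)=0$ if $q=q_0$. Since $g(0)=h(0)$ and $g'(0)=q^*h(0)$,
\[
 h(x)=h(0)\,e^{-q^*x}\Bigl(1+q^*\int_0^xe^{(q^*-q)z}\,\dd z\Bigr)=h(0)h_q(x).\qedhere
\]
\end{proof}

\end{document}
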